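\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\def\wt{\widetilde}
\def\cE{\mathcal E}

\begin{document}

\title[On the slope of irregular hyperelliptic fibrations]
{On the slope of irregular hyperelliptic fibrations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:\,S\to B$ be a hyperelliptic fibration, relatively minimal and not
locally trivial. Lu and Zuo found a sharp lower bound for the slope of $f$ in
terms of the genus and the relative irregularity. We give a short proof of
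their theorem, which involves no analysis of the singularities of the branch
curve. It rests on two intersection formulas on the quotient by the
hyperelliptic involution, the Hodge index theorem and the adjunction formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Let $S$ be a smooth complex projective surface and $f:\,S\to B$ a fibration
over a smooth curve of genus $b$, with general fiber of genus $g\geq2$.
Throughout, $f$ is {\it relatively minimal}: its fibers contain no
$(-1)$-curve. It is {\it hyperelliptic} when the general fiber is so, and
{\it locally trivial} when all fibers are smooth and mutually isomorphic. Put
$$K_f=K_S-f^*K_B,\qquad \chi_f=\chi(\mathcal O_S)-(g-1)(b-1),\qquad q_f=q(S)-b.$$
The number $q_f$ is the {\it relative irregularity}. Unless $f$ is locally
trivial, $\chi_f$ is positive (cf. \cite[\S\,III.18]{bhpv}), and the quotient
$\lambda_f=K_f^2/\chi_f$ is called the {\it slope}.

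The basic estimate $\lambda_f\geq 4(g-1)/g$ goes back to Horikawa and Persson
in the hyperelliptic case, to Cornalba and Harris \cite{ch88} in the
semi-stable case, and to Xiao \cite{xiao87} in general. Xiao also showed that
$q_f>0$ forces $\lambda_f\geq4$. Barja and Stoppino \cite{bs08} conjectured
that $\lambda_f\geq 4(g-1)/(g-q_f)$ whenever $q_f<g-1$. This fails in general
\cite{lz19}, but for hyperelliptic fibrations Lu and Zuo obtained a stronger
bound. The aim of this note is a short proof of their result.

\begin{theorem}[{Lu--Zuo \cite[Theorem\,1.4]{lz17}}]\label{thm-main}
If $f$ is hyperelliptic and not locally trivial, then $q_f\leq\frac{g+1}{2}$
and $\lambda_f\geq\lambda_{g,q_f}$, where
$$
\lambda_{g,q}=\left\{
\begin{aligned}
&8-\frac{4(g+1)}{(q+1)(g-q)},&\quad&\text{if~}2q\leq g-1;\\
&\frac{8(g-1)}{g},&&\text{if~}2q=g;\\
&8,&&\text{if~}2q=g+1.
\end{aligned}\right.
$$
\end{theorem}

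\begin{corollary}[{\cite[Corollary\,1.5]{lz17}}]\label{cor-bs}
Under the same assumptions, $\lambda_f\geq\frac{4(g-1)}{g-q_f}$, and the
inequality is strict if $0<2q_f<g-1$.
\end{corollary}

The proof in \cite{lz17} starts from Xiao's formulas \cite{xiao91} for $K_f^2$
and $\chi_f$ in terms of singularity indices. These count, type by type, the
singular points of the branch curve on a suitable $\mathbb P^1$-bundle. When
$q_f>0$, the branch curve lies in the fibers of a second fibration, and the
main work is to determine which singularities can occur at the base points of
the corresponding pencil \cite[Lemmas\,3.4--3.6]{lz17}. This is delicate,
because multiplicities may increase during the canonical resolution. The
extensions to double covers \cite{lz19} and to cyclic covers \cite{akaike21}
use singularity indices too.

We keep the idea of Lu and Zuo that the second fibration makes the branch
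curve semi-negative. However, on the smooth quotient $Y$ by the hyperelliptic
involution, we measure each exceptional divisor by the degree $m_i$ of $K_f$ on
its preimage. Since $K_f$ is non-negative on components of fibers, $m_i$ is at
least the degree of $K_f$ on any single component of this preimage. The study
of base points thus reduces to one application of the adjunction formula,
namely \eqref{eq-adjunction}. Singularities of odd multiplicity are accounted
for by the congruence in \eqref{eq-ma}. No canonical resolution, elementary
transformation or singularity index is needed, and the case $q_f=0$ is proved
along the way. Only textbook facts on surfaces are assumed.

Some other ingredients are also borrowed. The divisor $H$ in \eqref{eq-H} is
the relative version of a standard tool for involutions on surfaces of general
type (cf. \cite[\S\,3]{ccm07}). The two formulas of Proposition
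\ref{prop-invariants} are forms of the Horikawa--Xiao slope equality and of the
signature formula for an involution. Lemma \ref{lem-pencil} is classical: it
goes back to de Franchis, see also \cite{khashin83,xiao92}. We prove it with
the anti-invariant part of the Albanese map, as in
\cite[Proposition\,3.2]{akaike21}, which is credited there to Enokizono. The
genus of the exceptional curves is also exploited in \cite[\S\,3]{akaike21},
for covers of degree at least three.

The plan is the following. Section \ref{sec-pre} establishes the two formulas
for the invariants. In Section \ref{sec-positive} we bound $8\chi_f-K_f^2$ from
above when $q_f>0$. Theorem \ref{thm-main} and its corollary are deduced in
Section \ref{sec-proof}. Section \ref{sec-examples}, which is not needed for
the proof, illustrates it on the extremal examples of \cite{lz17}.

\section{Preliminaries}\label{sec-pre}
\subsection{Ruled surfaces}
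Let $Y$ be a smooth projective surface and $h:\,Y\to B$ a fibration with
general fiber $\Gamma\cong\mathbb P^1$. Write $K=K_Y-h^*K_B$. A fiber of a
fibration will be called {\it reducible} if it has at least two distinct
components. By Zariski's lemma, each of these has negative self-intersection.

\begin{lemma}\label{lem-ruled}
Let $H$ be a divisor on $Y$ which has non-negative degree on every component of
every fiber. Then there are effective divisors $\cE_1,\dots,\cE_n$, each
supported in one fiber, such that:
\begin{enumerate}
\item[(i)] $\cE_i\cdot\cE_j=-\delta_{ij}$, $K\cdot\cE_i=-1$ and $K^2=-n$; a
fiber with $t+1$ components supports exactly $t$ of the $\cE_i$;
\item[(ii)] $N^2=-\sum_i(N\cdot\cE_i)^2$ for every divisor $N$ with
$N\cdot\Gamma=0$;
\item[(iii)] $0\leq H\cdot\cE_i\leq\frac12H\cdot\Gamma$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, a component $E$ of a reducible fiber satisfies $K\cdot E\geq-1$,
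with equality only for $(-1)$-curves. As $K\cdot\Gamma=-2$, the multiplicities
of the $(-1)$-curves in this fiber add up to at least $2$. Hence one of them
has $H\cdot E\leq\frac12H\cdot\Gamma$. Contract it. The degree of the
push-forward of $H$ on a curve is the degree of $H$ on the total transform of
that curve, so the hypothesis is preserved. Repeating this, we reach a
$\mathbb P^1$-bundle $P$ over $B$. Let $\cE_1,\dots,\cE_n$ be the total
transforms on $Y$ of the successively contracted curves.

Then (iii) holds by construction, and (i) follows from the blow-up formulas
and $K_{P/B}^2=0$. If $N\cdot\Gamma=0$, the push-forward of $N$ to $P$ is
numerically a multiple of a fiber. So $N$ is numerically equivalent to
$x\Gamma-\sum_i(N\cdot\cE_i)\,\cE_i$ for some $x$, which gives (ii).
\end{proof}

\subsection{Invariants of hyperelliptic fibrations}
From now on $f$ is hyperelliptic and not locally trivial. By the uniqueness of
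the relatively minimal model, the hyperelliptic involution of the generic fiber
extends to an involution $\sigma$ of $S$. Let $\vartheta:\,\wt S\to S$ be the
blow-up of its isolated fixed points, and denote the lifted involution again by
$\sigma$. It fixes the exceptional curves pointwise, and
$Y=\wt S/\langle\sigma\rangle$ is a smooth surface ruled over $B$:
$$\xymatrix{
S\ar[dr]_-{f} & \wt S\ar[l]_-{\vartheta}\ar[r]^-{\pi} & Y\ar[dl]^-{h}\\
&B&}$$
We use $K$ and $\Gamma$ as above. The branch divisor of $\pi$ is smooth. Write
it as $R+A$, where $A$ is the sum of the images of the exceptional curves of
$\vartheta$. Thus $A$ consists of disjoint $(-2)$-curves in the fibers of $h$,
and $R\cdot A=K\cdot A=0$. The double cover formulas
(cf. \cite[\S\,V.22]{bhpv}) provide a divisor $L$ with
$$2L\sim R+A,\qquad K_{\wt S}\sim\pi^*(K_Y+L),\qquad
\chi(\mathcal O_{\wt S})=2\chi(\mathcal O_Y)+\tfrac12L\cdot(K_Y+L).$$
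Since $2K_{\wt S}\sim2\vartheta^*K_S+\pi^*A$, the divisor
\begin{equation}\label{eq-H}
H=2K+R\qquad\text{satisfies}\qquad \pi^*H\sim2\vartheta^*K_f.
\end{equation}
In particular $H^2=2K_f^2$ and $H\cdot\Gamma=2g-2$. By relative minimality and
adjunction, $K_f$ has non-negative degree on each component of a fiber. The
same is therefore true of $H$.

\begin{definition}
Fix divisors $\cE_1,\dots,\cE_n$ as in Lemma \ref{lem-ruled} for this $H$, and
set
$$m_i=H\cdot\cE_i=\vartheta^*K_f\cdot\pi^*\cE_i,\qquad a_i=A\cdot\cE_i,$$
$$w_i=m_i(2g-2-m_i)+(g-1)a_i^2.$$
\end{definition}

From Lemma \ref{lem-ruled}\,(iii) and $H+A\sim2(K+L)$ we get
\begin{equation}\label{eq-ma}
0\leq m_i\leq g-1,\qquad w_i\geq0,\qquad m_i\equiv a_i \pmod 2.
\end{equation}

\begin{proposition}\label{prop-invariants}
One has
\begin{align}
gK_f^2-4(g-1)\chi_f&=\frac12\sum_{i=1}^n w_i,\label{eq-first}\\
8\chi_f-K_f^2&=\frac12R^2+\sum_{i=1}^n(2-a_i^2).\label{eq-second}
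\end{align}
\end{proposition}

\begin{proof}
As $\chi(\mathcal O_Y)=1-b$ and $L\cdot\Gamma=g+1$, we have
$\chi_f=\frac12L\cdot(K+L)$. Hence
$$8\chi_f=(R+A)\cdot(H+A)=R\cdot H+A^2=H^2-2H\cdot K+A^2.$$
Lemma \ref{lem-ruled}\,(ii) gives $A^2=-\sum a_i^2$, so this reads
\begin{equation}\label{eq-HK}
2H\cdot K=2K_f^2-8\chi_f-\sum a_i^2.
\end{equation}
The divisor $N=H+(g-1)K$ has $N\cdot\Gamma=0$ and $N\cdot\cE_i=m_i-(g-1)$.
By Lemma \ref{lem-ruled}\,(ii) again,
$$2K_f^2+2(g-1)H\cdot K-(g-1)^2n=-\sum(g-1-m_i)^2.$$
Substituting \eqref{eq-HK} here yields \eqref{eq-first}. Substituting it in
$$R^2=(H-2K)^2=2K_f^2-4H\cdot K-4n$$
yields \eqref{eq-second}.
\end{proof}

\section{Hyperelliptic fibrations with positive relative irregularity}
\label{sec-positive}
In this section $q_f>0$. We show that only the indices with large $m_i$ matter
in \eqref{eq-second}.

\begin{proposition}\label{prop-key}
There is a subset $I\subseteq\{1,\dots,n\}$ such that $m_i\geq2q_f-1$ for all
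$i\in I$, and
\begin{equation}\label{eq-key}
8\chi_f-K_f^2\leq\sum_{i\in I}(2-a_i^2).
\end{equation}
\end{proposition}

We first construct a second map from $\wt S$ to a curve.

\begin{lemma}\label{lem-pencil}
There is a morphism $\varphi$ from $\wt S$ onto a smooth curve $C$ of genus at
least $q_f$, which contracts every component of $\pi^*R$. Moreover,
$2q_f\leq g+1$.
\end{lemma}

\begin{proof}
The $\sigma$-invariant holomorphic forms on $\wt S$ are the pull-backs of those
on $Y$, and $q(Y)=b$, $p_g(Y)=0$. So the space $V$ of anti-invariant
holomorphic $1$-forms has dimension $q_f$, and the wedge product of two
elements of $V$, being invariant, is zero. Let $\alpha$ be the Albanese map of
$\wt S$, and consider
$$u=\alpha-\alpha\circ\sigma:~\wt S\longrightarrow{\rm Alb}(\wt S).$$
The pull-backs of holomorphic $1$-forms by $u$ are exactly the elements of $V$.
Hence $u$ has generic rank one, and its image is a curve. Let $C$ be the
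normalization of this curve and $\varphi:\,\wt S\to C$ the induced morphism.
Then $V\subseteq\varphi^*H^0(C,\Omega^1_C)$, so $g(C)\geq q_f$. Since $u$
vanishes on the fixed locus of $\sigma$, the components of $\pi^*R$ are
contracted by $\varphi$.

A general fiber $F$ of $f\circ\vartheta$ contains fixed points of $\sigma$. If
$u$ were constant on such fibers, it would therefore vanish identically. So
$\varphi|_F$ has degree $d\geq1$. If $d=1$, then $S$ is birational to
$B\times C$ over $B$, and $f$ is trivial by the uniqueness of the relatively
minimal model. Thus $d\geq2$, and the Hurwitz formula gives
$2g-2\geq2(2q_f-2)$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop-key}}]
Let $J_0$ be the set of indices $i$ such that the fiber of $f$ over $h(\cE_i)$
has only one component (possibly multiple). Let $J_1$ be the set of
$i\notin J_0$ such that $\varphi$ contracts every component of $\pi^*\cE_i$.
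Let $I$ consist of the remaining indices.

Suppose that the fiber of $f$ over $p\in B$ has only one component and contains
$t$ isolated fixed points. Then $h^{-1}(p)$ has $t+1$ components, so it
supports $t$ of the $\cE_i$. The part of $A$ over $p$ has self-intersection
$-2t$, so by Lemma \ref{lem-ruled}\,(ii) the corresponding $a_i^2$ add up to
$2t$. Therefore
\begin{equation}\label{eq-J0}
\sum_{i\in J_0}(2-a_i^2)=0.
\end{equation}

Next put $Z=R+2\sum_{i\in J_1}\cE_i$. The divisor $\pi^*Z$ is supported in
fibers of $\varphi$, so $Z^2\leq0$ by the Hodge index theorem. Since
$R\cdot\cE_i=m_i+2$, we have
$Z^2=R^2+4\sum_{i\in J_1}(m_i+1)\geq R^2+4|J_1|$. Therefore
\begin{equation}\label{eq-J1}
\frac12R^2+\sum_{i\in J_1}(2-a_i^2)\leq0.
\end{equation}
Now \eqref{eq-key} follows from \eqref{eq-second}, \eqref{eq-J0} and
\eqref{eq-J1}.

Finally, let $i\in I$. Some component of $\pi^*\cE_i$ dominates $C$, and so has
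geometric genus at least $q_f\geq1$. In particular it is not contracted by
$\vartheta$. Its image $D\subseteq S$ is a component of a reducible fiber,
whence $D^2\leq-1$. As $\vartheta^*K_f$ has non-negative degree on all
components of $\pi^*\cE_i$, we obtain
\begin{equation}\label{eq-adjunction}
m_i=\vartheta^*K_f\cdot\pi^*\cE_i\geq K_f\cdot D=2p_a(D)-2-D^2\geq2q_f-1,
\end{equation}
as required.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and its corollary}\label{sec-proof}
It remains to compare \eqref{eq-first} and \eqref{eq-key} term by term. We
write $q=q_f$.

\begin{proof}[Proof of Theorem {\rm\ref{thm-main}}]
By \eqref{eq-ma} and \eqref{eq-first}, we always have
$\lambda_f\geq4(g-1)/g=\lambda_{g,0}$. So assume $q\geq1$. Then $2q\leq g+1$ by
Lemma \ref{lem-pencil}, and the set $I$ of Proposition \ref{prop-key} satisfies
$$2q-1\leq m_i\leq g-1\qquad\text{for all~}i\in I.$$
If $2q=g+1$, then $I$ is empty, and \eqref{eq-key} says that $\lambda_f\geq8$.

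In the remaining cases, define a positive number $c$ by
$$c=q(g-1-q)\quad\text{if~}2q\leq g-1,\qquad\qquad
c=\tfrac12g(g-1)\quad\text{if~}2q=g.$$
We claim that
\begin{equation}\label{eq-claim}
w_i\geq2c\,(2-a_i^2)\qquad\text{for all~}i\in I.
\end{equation}
If $m_i\geq2q$, then $2q\leq g-1$. As $m(2g-2-m)$ is increasing for
$m\leq g-1$, we get $w_i\geq2q(2g-2-2q)=4c$, which implies \eqref{eq-claim}.
If $m_i=2q-1$, then $a_i$ is odd by \eqref{eq-ma}. Hence $2-a_i^2\leq1$, and
$$w_i\geq(2q-1)(2g-1-2q)+(g-1)\geq2c.$$
Here the last step is an equality when $2q=g$, and follows from $2q-1\geq q$
when $2q\leq g-1$. This proves the claim.

Combining \eqref{eq-first}, \eqref{eq-claim} and \eqref{eq-key}, we find
\begin{equation}\label{eq-final}
gK_f^2-4(g-1)\chi_f\geq\frac12\sum_{i\in I}w_i
\geq c\sum_{i\in I}(2-a_i^2)\geq c\,(8\chi_f-K_f^2).
\end{equation}
In other words,
$$\lambda_f\geq8-\frac{4(g+1)}{g+c}.$$
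Now $g+c=(q+1)(g-q)$ if $2q\leq g-1$, and $g+c=\frac12g(g+1)$ if $2q=g$. In
both cases the right-hand side is $\lambda_{g,q}$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor-bs}}]
The difference $\lambda_{g,q}-\frac{4(g-1)}{g-q}$ is zero for $2q=g$ and for
$2q=g+1$. For $2q\leq g-1$ it equals $\frac{4q(g-1-2q)}{(q+1)(g-q)}$, which is
non-negative, and positive when $0<2q<g-1$.
\end{proof}

\section{Examples}\label{sec-examples}
Lu and Zuo constructed two series of fibrations with
$\lambda_f=\lambda_{g,q_f}$. We describe them in the notation used above.

\begin{example}[{\cite[Example\,5.1]{lz17}}]
Let $g+1=d(q+1)$ with $d\geq2$ and $q\geq1$. On a Hirzebruch surface, take a
general pencil of very ample curves of degree $d$ on the fibers, and let $Y$ be
the blow-up of its $n$ base points. The double cover of $Y$ branched along
$2q+2$ general members of the pencil has $q_f=q$. Here $A=0$ and $R^2=0$, and
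the $n$ exceptional curves have $m_i=2q$. Proposition \ref{prop-invariants}
gives
$$gK_f^2-4(g-1)\chi_f=2cn,\qquad 8\chi_f-K_f^2=2n,$$
so equality holds throughout \eqref{eq-final}.
\end{example}

\begin{example}[{\cite[Example\,5.3]{lz17}}]
Let $F$ be the curve $y^2=x^{2g+2}-1$ with the involution
$(x,y)\mapsto(-x,-y)$, and let $B'\to B$ be a ramified double cover. Take for
$f$ the relatively minimal model of $(F\times B')/\mathbb Z_2\to B$, where the
action is diagonal. Each singular fiber of $f$ supplies two indices $i$, both
with $m_i=g-1$.

If $g$ is even, then $2q_f=g$. All indices lie in $I$ and have $a_i^2=1$, so
\eqref{eq-adjunction} and \eqref{eq-claim} are equalities. If $g$ is odd, then
$2q_f=g+1$, and each singular fiber is twice a smooth curve. All indices now
lie in $J_0$ and have $m_i=2q_f-2$. This is why fibers with a single component
are treated separately in the proof of Proposition \ref{prop-key}.
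\end{example}

\end{document}
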